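\documentclass{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\renewcommand\qedsymbol{$\Box$}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ogamma}{\mathcal{O}(\Gamma)}
\newcommand{\Gu}{G_u(\Gamma)}
\newcommand{\Gm}{G_m(\Gamma)}
\newcommand{\Hu}{H_u(\Gamma)}
\newcommand{\Gnull}{\Gamma^{(0)}}
\newcommand{\Cred}{C^{\ast}_{\mathrm{red}}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title[The universal groupoid from principal order ideals]{On the construction of the universal groupoid of an inverse semigroup from its principal order ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz showed that the directed subsets of an inverse semigroup $\Gamma$ give rise to an ample groupoid $\Gu$, and that this groupoid is isomorphic to Paterson's universal groupoid. We give a short proof for arbitrary $\Gamma$. It rests on two elementary lemmas about ordered sets. The topology is glued from the spectra of the principal order ideals of $\Gamma$, and in these charts multiplication is just the projection onto the first factor.

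We also recover Lenz's description of the open invariant sets of the minimal groupoid $\Gm$ and his simplicity criterion for $\Cred(\Gm)$. His description of all ideals of this algebra holds precisely when $\Gm$ is inner exact, which does not follow from his hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the order based construction of groupoids from inverse semigroups due to Lenz \cite{Len}. (Numbered references to \cite{Len} are to the arXiv version.)

Lenz forms the set $\Ogamma$ of directed subsets of an inverse semigroup $\Gamma$, taken up to cofinality. He shows that it is an inverse semigroup and restricts its product to obtain a groupoid $\Gu$. His main result, Theorems 1 and 2 of \cite{Len}, has three parts. Certain sets $U_{x;x_1,\ldots,x_n}$ form a basis of compact open $\Gu$-sets for a groupoid topology. The semigroup $\Gamma$ embeds by $x\mapsto U_x$. Finally, $\Gu$ is isomorphic to the universal groupoid of Paterson \cite{Pat}. Our aim is a simpler proof of all of this, with no assumption on $\Gamma$.

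\medskip

Let us first describe the existing proofs. In \cite{Len}, the basis property and the continuity of multiplication are obtained by following the excluded elements $x_1,\ldots,x_n$ through intersections and products (Propositions 4.1 and 4.3 there). The local structure is deduced from these two calculations, and the verification of the isomorphism is left to the reader. Lawson, Margolis and Steinberg \cite{LMS} simplified the algebraic part by using filters, which they treat as cosets of closed inverse subsemigroups. The filter groupoid was developed further in \cite{LL,Law2}, where it is related to the prime filters of a distributive completion of $\Gamma$. A detailed proof of the isomorphism was given by Armstrong, Clark, an Huef, Jones and Lin \cite{ACHJL}. They take Propositions 4.1 and 4.3 from \cite{Len}, compare the unit spaces by a further calculation with excluded elements, and establish $U_xU_y=U_{xy}$ by an elementwise calculation with filters.

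The proof below needs none of these calculations, and no theory of cosets. Its starting point is that each principal order ideal $\dn x$ is a semilattice, even when $\Gamma$ is not. Thus $U_x$ is the spectrum of a semilattice and has a compact topology which depends on the order alone. These spaces glue, and this gives the basis property and compactness before multiplication has been mentioned (Lemma \ref{charts}). The order isomorphism $\dn x\cong\dn xx^{-1}$ now yields a homeomorphism $U_x\cong U_{xx^{-1}}$ with nothing further to check. From this homeomorphism one reads off the continuity of multiplication, the product formula and the isomorphism with Paterson's groupoid. The algebraic part is handled by observing that identities pass from $\Gamma$ to $\Ogamma$ (Lemma \ref{identities}).

The ingredients are known, and our contribution is the way they are put together. Lemma \ref{identities} is a classical fact about ordered algebras, cf.\ \cite{Blo}. Lenz uses an instance of it to prove $XX^{-1}X=X$. The homeomorphism just mentioned is Corollary 4.6 of \cite{Len}. There it is a consequence of the continuity of multiplication, and we reverse this dependence, as is customary for groupoids of germs \cite{Pat,Exe}. Lenz also describes the topology by an embedding into $\{0,1\}^\Gamma$ when $\Gamma$ satisfies a lattice condition (L). Lemma \ref{charts} is a local form of this idea, for which no condition on $\Gamma$ is required.

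\medskip

Section \ref{prelim} fixes notation, Section \ref{basic} contains the two lemmas on ordered sets, and Section \ref{universal} completes the proof of the main result. The remaining two sections are not needed for it. They give short proofs for the application in \cite{Len} to invariant sets and ideals, including a necessary correction. We do not revisit the examples from graphs and tilings.

\section{Preliminaries}\label{prelim}

We recall here the textbook facts on inverse semigroups that will be used, see \cite[Chapter 5]{How} and \cite[Sections 1.4 and 3.1]{Law}, together with the definition of Paterson's groupoid.

\medskip

Inverse semigroups are exactly the sets with a multiplication and an inversion satisfying the identities
\begin{equation}\label{axioms}
\begin{gathered}
(xy)z=x(yz),\qquad (x^{-1})^{-1}=x,\qquad (xy)^{-1}=y^{-1}x^{-1},\\
xx^{-1}x=x,\qquad xx^{-1}yy^{-1}=yy^{-1}xx^{-1}.
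\end{gathered}
\end{equation}
Let $\Gamma$ be an inverse semigroup, and put $r(x)=xx^{-1}$ and $s(x)=x^{-1}x$. The natural order is given by $x\prec y$ if $x=r(x)y$, or equivalently if $x=py$ for some idempotent $p$. Multiplication and inversion are monotone. The set $\Gnull$ of idempotents is an order ideal (a downward closed set), and it is a semilattice with meet $pq$.

If the product $x*y=xy$ is retained only when $s(x)=r(y)$, then $\Gamma$ becomes a groupoid $G(\Gamma)$ with range map $r$ and source map $s$. A subset of a groupoid $G$ on which $r$ and $s$ are injective is called a $G$-set. The $G$-sets form an inverse semigroup $S(G)$.

For an element $a$ of an ordered set we write $\dn a=\{b: b\prec a\}$.

\begin{prop}\label{principal}
For $x\in\Gamma$, the map $r:\dn x\to\dn r(x)$ is an order isomorphism with inverse $p\mapsto px$. In particular, $\dn x$ is a meet semilattice.
\end{prop}
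{\it Proof.} Both maps are monotone. We have $r(y)x=y$ for $y\prec x$, and $r(px)=p\,r(x)\,p=p$ for $p\prec r(x)$. \hfill\qedsymbol

\medskip

A semicharacter is a nonzero multiplicative map $\chi:\Gnull\to\{0,1\}$. The semicharacters carry the topology of pointwise convergence. Let $D_x$ be the set of those with $\chi(r(x))=1$, and for $\chi\in D_x$ put $(\chi\cdot x)(q)=\chi(xqx^{-1})$. Paterson's groupoid $\Hu$ \cite[Section 4.3]{Pat} consists of the classes $[\chi,x]$ with $\chi\in D_x$. Here $[\chi,x]=[\psi,y]$ means that $\chi=\psi$ and that $px=py$ for some $p\in\Gnull$ with $\chi(p)=1$. The operations are
$$[\chi,x]\,[\chi\cdot x,y]=[\chi,xy],\qquad [\chi,x]^{-1}=[\chi\cdot x,x^{-1}].$$
The sets $\{[\chi,x]:\chi\in W\}$ with $W\subset D_x$ open form a basis of the topology. We use nothing about $\Hu$ beyond this definition.

\section{The basic construction for ordered sets}\label{basic}

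In this section $A$ is an ordered set. We complete $A$ and show that the completion inherits both an algebraic structure and a topology.

\medskip

A subset $D\subset A$ is directed if it is nonempty and any two of its elements have a lower bound in $D$. For directed sets, write $D\prec D'$ if each element of $D'$ lies above an element of $D$. Identifying $D$ and $D'$ when $D\prec D'\prec D$, we obtain an ordered set $\OO(A)$ of classes $[D]$. We regard $A$ as a subset of $\OO(A)$ via $a\mapsto[\{a\}]$.

Each $X\in\OO(A)$ has exactly one representative which is a filter (an upward closed directed set), namely $\{a\in A:X\prec a\}$. A filter which meets an order ideal $B$ is equivalent to its intersection with $B$. So $\OO(B)$ can be identified with the set of those $X\in\OO(A)$ which lie below an element of $B$. In particular,
$$U_a:=\{X\in\OO(A):X\prec a\}=\OO(\dn a).$$
For $n\geq0$ and $a_1,\ldots,a_n\prec a$, put $U_{a;a_1,\ldots,a_n}=U_a\setminus(U_{a_1}\cup\cdots\cup U_{a_n})$.

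A monotone map $f:A^n\to A'$ extends to a monotone map $\OO(A)^n\to\OO(A')$ by
$$f([D_1],\ldots,[D_n])=[f(D_1\times\cdots\times D_n)].$$

\begin{lemma}\label{identities}
Let $A$ carry a family of monotone operations, extended to $\OO(A)$ as above. Then every term $t$ in these operations satisfies
$$t([D_1],\ldots,[D_n])=[\{t(d_1,\ldots,d_n):d_i\in D_i\}].$$
Hence every identity valid in $A$ is valid in $\OO(A)$.
\end{lemma}
{\it Proof.} The left side is represented by the values of $t$ obtained when each occurrence of the $i$-th variable is given its own element of $D_i$. These include the values on the right. Conversely, each of them lies above a value on the right: replace the finitely many elements chosen from $D_i$ by a common lower bound in $D_i$. \hfill\qedsymbol

\begin{lemma}\label{charts}
Assume that $\dn a$ is a meet semilattice for every $a\in A$. Then the sets $U_{a;a_1,\ldots,a_n}$ form a basis of a topology on $\OO(A)$, in which they are compact and Hausdorff. Every order isomorphism $\dn a\to\dn a'$ extends to a homeomorphism $U_a\to U_{a'}$.
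\end{lemma}
{\it Proof.} Passing to indicator functions of filters identifies $U_a=\OO(\dn a)$ with
$$\{\chi\in\{0,1\}^{\dn a}:\ \chi(a)=1,\ \chi(b\wedge c)=\chi(b)\chi(c)\mbox{ for all }b,c\prec a\}.$$
This set is closed in the product topology, so $U_a$ receives a compact Hausdorff topology $\mathcal T_a$. It is the coarsest topology in which the $U_b$, $b\prec a$, are open and closed, and it depends only on the ordered set $\dn a$.

For $b,c\prec a$ we have $U_b\cap U_c=U_{b\wedge c}$. This has two consequences. First, the compact sets $U_{b;b_1,\ldots,b_n}$ with $b\prec a$ form a basis of $\mathcal T_a$. Second, $(U_b,\mathcal T_b)$ is an open subspace of $(U_a,\mathcal T_a)$ for $b\prec a$.

Now let $a,a'$ be arbitrary. As filters are directed, $U_a\cap U_{a'}$ is the union of the $U_b$ with $b\prec a,a'$. It is therefore open in both $U_a$ and $U_{a'}$, and it inherits the same topology from both. So the $\mathcal T_a$ glue to a topology on $\OO(A)$ in which each $(U_a,\mathcal T_a)$ is an open subspace. All assertions follow. \hfill\qedsymbol

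\section{The groupoid $\Gu$}\label{universal}

We now take $A=\Gamma$ and prove the main result. Multiplication and inversion extend to $\Ogamma$ by $[D][D']=[DD']$ and $[D]^{-1}=[D^{-1}]$. By Proposition \ref{principal}, Lemma \ref{charts} provides a topology on $\Ogamma$. These are the operations and the topology of \cite{Len}.

\begin{prop}\label{semigroup}
$\Ogamma$ is an inverse semigroup with $r([D])=[r(D)]$. Its set of idempotents is $\OO(\Gnull)$ and its natural order is $\prec$.
\end{prop}
{\it Proof.} Lemma \ref{identities} gives the identities \eqref{axioms} and the formula for $r$. The idempotents are the values of $r$, so they form $\OO(\Gnull)$.

The element $r(X)Y$ is represented by $D=\{r(x)y:X\prec x,\ Y\prec y\}$, so $r(X)Y\prec Y$. It remains to see that $X\prec Y$ implies $[D]=X$. Given $x,y$ as in the definition of $D$, choose $z\in\Gamma$ with $X\prec z\prec x,y$. Then $z=r(z)y\in D$ lies below both $x$ and $r(x)y$. Hence $D$ is equivalent to the filter of $X$. \hfill\qedsymbol

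\begin{definition}
The groupoid $\Gu$ is $G(\Ogamma)$ with the topology of Lemma \ref{charts}.
\end{definition}

Applying Lemma \ref{charts} to the order isomorphism of Proposition \ref{principal}, we find that
\begin{equation}\label{chart}
r:U_x\longrightarrow U_{r(x)}\ \mbox{ is a homeomorphism with inverse }\ P\mapsto Px.
\end{equation}
For $P\in U_{r(x)}$ we have $s(Px)=x^{-1}Px$ and $P=x(x^{-1}Px)x^{-1}$. Conjugating by $x$ and by $x^{-1}$ therefore gives, for $q\in\Gnull$,
\begin{equation}\label{action}
s(Px)\prec q\iff P\prec xqx^{-1}.
\end{equation}
Both theorems follow from these two statements.

\begin{theorem}\label{one}
For every inverse semigroup $\Gamma$, the groupoid $\Gu$ is a topological groupoid. The sets $U_{x;x_1,\ldots,x_n}$ form a basis of compact open $\Gu$-sets, which $r$ and $s$ map homeomorphically onto open sets of units. The map $x\mapsto U_x$ is an injective homomorphism of inverse semigroups $\Gamma\to S(\Gu)$.
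\end{theorem}
{\it Proof.} The basis property and compactness are part of Lemma \ref{charts}. By the same lemma, inversion is a homeomorphism $U_x\to U_{x^{-1}}$. So \eqref{chart} gives the statement on $r$, and also that on $s$, since $s(X)=r(X^{-1})$.

If $X\in U_x$ and $Y\in U_y$ are composable, then $X*Y$ lies in $U_{xy}$ and has range $r(X)$. Thus
$$X*Y=(r|_{U_{xy}})^{-1}(r(X)),$$
and multiplication is continuous by \eqref{chart}.

Conversely, each $Z\in U_{xy}$ equals $Pxy$ with $P\prec r(xy)=x\,r(y)\,x^{-1}\prec r(x)$. Put $X=Px\in U_x$. Then $s(X)\prec r(y)$ by \eqref{action}. So $Y=s(X)y\in U_y$ has range $s(X)$, and $X*Y=Xy=Z$. This proves $U_xU_y=U_{xy}$. Finally, $U_x$ determines $x$, which is its largest element. \hfill\qedsymbol

\medskip

The semicharacters are the indicator functions of the filters of $\Gnull$. We may therefore identify them with the units $P$ of $\Gu$, so that $D_x=U_{r(x)}$. The two topologies agree. Indeed, each $U_p$, $p\in\Gnull$, is open in both, and on $U_p$ we have $\chi(q)=\chi(pq)$, so that pointwise convergence there is $\mathcal T_p$. With this identification, \eqref{action} says that $P\cdot x=s(Px)$.

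\begin{theorem}\label{two}
The map $K:\Hu\to\Gu$, $K([P,x])=Px$, is an isomorphism of topological groupoids. Its inverse sends $X$ to $[r(X),x]$, for any $x\in\Gamma$ with $X\prec x$.
\end{theorem}
{\it Proof.} Let $P\in U_{r(x)}$ and $Q\in U_{r(y)}$. If $P=Q\prec p$ and $px=py$, then $Px=Ppx=Ppy=Qy$. Conversely, let $Px=Qy=X$. Then $P=r(X)=Q$. Choose $z\in\Gamma$ with $X\prec z\prec x,y$. Then $p=r(z)$ satisfies $P\prec p$ and $px=z=py$. So $K$ is well defined and injective.

By \eqref{chart}, $K$ is onto, has the stated inverse, and takes the basic open sets of $\Hu$ precisely to the open subsets of the sets $U_x$. Hence it is a homeomorphism.

The classes $[P,x]$ and $[Q,y]$ are composable if and only if $P\cdot x=Q$, that is, $s(Px)=r(Qy)$. In this case $(Px)(Qy)=Px\,s(Px)\,y=Pxy$. Thus $K$ is an isomorphism of groupoids. \hfill\qedsymbol

\begin{remark}{\rm The inverse map is printed in \cite{Len} with $X^{-1}X$ in place of $r(X)=XX^{-1}$. The convention $P\prec xx^{-1}$, used there as well as here, requires the latter.}
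\end{remark}

Condition (L) of \cite{Len} amounts to requiring that any two elements of $\Gamma$ with a common lower bound have a greatest one.

\begin{coro}\label{hausdorff}
Under condition (L), the space $\Gu$ is Hausdorff.
\end{coro}
{\it Proof.} Each $U_x\cap U_y$ is empty or equal to $U_{x\wedge y}$, hence closed in $U_y$. So the Hausdorff subspaces $U_x$, which cover $\Gu$, are open and closed. \hfill\qedsymbol

\section{The groupoid $\Gm$ and its open invariant sets}\label{minimal}

This section recovers Lemmas 7.7 and 7.8 of \cite{Len}. The argument follows the lines of \cite{Len}, but it takes place among the idempotents and does not need (L). For related results on ultrafilters and the tight groupoid see \cite{Exe,LaMS}.

\medskip

From now on $\Gamma$ has a zero and $\Gamma\neq\{0\}$. Let $\Gm$ be the set of minimal elements of $\Ogamma\setminus\{0\}$, let $\Omega$ be its set of idempotents, and put $V_x=U_x\cap\Gm$. The maps \eqref{chart} and the inversion are order isomorphisms. Hence $X$, $r(X)$ and $s(X)$ are all minimal as soon as one of them is. So $\Gm$ is the reduction of $\Gu$ to the invariant set $\Omega$, and $r(V_x)=V_{r(x)}$. By Zorn's lemma, applied to filters omitting $0$, we have $V_x\neq\emptyset$ for $x\neq0$.

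\begin{definition}
For idempotents, write $p<(p_1,\ldots,p_n)$ if $q=0$ is the only $q\prec p$ with $qp_1=\cdots=qp_n=0$. A set $I\subset\Gnull$ containing $0$ is $<$-closed if $p<(p_1,\ldots,p_n)$ with all $p_j\in I$ implies $p\in I$. It is invariant if $s(x)\in I$ implies $r(x)\in I$. The invariant $<$-closed sets, ordered by inclusion, form $\mathcal I(\Gamma)$.
\end{definition}

Replacing $x$ by $xp$ shows that invariance is equivalent to the condition used in \cite{Len}, namely that $xpx^{-1}\in I$ whenever $p\in I$ and $p\prec s(x)$. Every $<$-closed set is an order ideal.

\begin{prop}\label{cover}
The sets $V_p$, $p\in\Gnull$, form a basis of $\Omega$. Moreover, $p<(p_1,\ldots,p_n)$ if and only if $V_p\subset V_{p_1}\cup\cdots\cup V_{p_n}$.
\end{prop}
{\it Proof.} Both statements follow from
$$V_p\setminus(V_{p_1}\cup\cdots\cup V_{p_n})=\bigcup\{V_q:\ q\prec p,\ qp_1=\cdots=qp_n=0\}.$$
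The inclusion $\supset$ holds since $V_q\cap V_{p_j}=V_{qp_j}$. Let $P$ belong to the left side. Then $Pp_j$ is strictly below $P$, hence zero. So $q_jp_j=0$ for some $q_j\in\Gnull$ above $P$, and we can take $q=pq_1\cdots q_n$. \hfill\qedsymbol

\begin{lemma}\label{lattice}
Let $\Omega$ be closed in $\Gu^{(0)}$.\\
(a) The map $I\mapsto V(I)=\bigcup_{p\in I}V_p$ is an order isomorphism, and hence a lattice isomorphism, from $\mathcal I(\Gamma)$ onto the open invariant subsets of $\Omega$. Its inverse is $W\mapsto\{p:V_p\subset W\}$.\\
(b) The only open invariant subsets of $\Omega$ are $\emptyset$ and $\Omega$ if and only if the following holds.
\begin{itemize}
\item[(M)] For all $p,q\in\Gnull$ with $p\neq0$ there are $x_1,\ldots,x_n\in\Gamma$ with $s(x_j)\prec p$ and $q<(r(x_1),\ldots,r(x_n))$.
\end{itemize}
\end{lemma}
{\it Proof.} Each $V_p=U_p\cap\Omega$ is compact. By Proposition \ref{cover}, the two maps in (a) are therefore mutually inverse, order preserving bijections between all $<$-closed sets and all open sets.

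If $X\in V_y$ and $s(X)\prec p$, then $X=Xs(X)\prec yp$. Hence $s^{-1}(V_p)$ is the union of the $V_x$ with $s(x)\prec p$. The smallest invariant set containing $V_p$ is thus the open set
$$r(s^{-1}(V_p))=\bigcup_{s(x)\prec p}V_{r(x)}.$$
So, for $<$-closed $I$, the set $V(I)$ is invariant if and only if $s(x)\in I$ implies $V_{r(x)}\subset V(I)$, that is, $r(x)\in I$. This proves (a). There are no nontrivial open invariant sets if and only if, for each $p\neq0$, the displayed union contains every $V_q$. By compactness and Proposition \ref{cover}, this is (M). \hfill\qedsymbol

\section{Application to ideals of $\Cred(\Gm)$}

We finally turn to Theorem 4 of \cite{Len}, which is derived there from the ideal theory of \cite{Ren}. Its part (b) is correct, with $p\neq0$ understood. Its part (a) needs an exactness assumption, whose role for general groupoids was established by B\"onicke and Li \cite{BL}.

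\medskip

Let $G$ be a Hausdorff ample groupoid. We use the following standard facts \cite{Ren,Sim}. The algebra $\Cred(G)$ is the completion of $C_c(G)$ with respect to the regular representations $\lambda_P$ on $\ell^2(s^{-1}(P))$, $P\in G^{(0)}$. The functions $1_B$, with $B$ a compact open $G$-set, span a dense subalgebra and satisfy $1_B1_{B'}=1_{BB'}$. For $a\in\Cred(G)$, the function $a(P)=\langle\lambda_P(a)\delta_P,\delta_P\rangle$ is continuous on $G^{(0)}$, and it is not identically zero if $a\geq0$ and $a\neq0$.

Ideals are closed and two-sided. For open invariant $W\subset G^{(0)}$, the closure $A_W$ of $C_c(G_W)$ is an ideal, canonically isomorphic to $\Cred(G_W)$. Restriction of functions extends to a surjective homomorphism $\rho_W:\Cred(G)\to\Cred(G_{G^{(0)}\setminus W})$ which vanishes on $A_W$. One calls $G$ inner exact if $\ker\rho_W=A_W$ for all such $W$. One calls $G$ essentially principal if the units with trivial isotropy are dense in every closed invariant set.

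The next proposition is the usual compression argument, cf.\ \cite[Section II.4]{Ren}.

\begin{prop}\label{compress}
If the units with trivial isotropy are dense in $G^{(0)}$, then every nonzero ideal $J$ of $\Cred(G)$ contains $1_C$ for some nonempty compact open $C\subset G^{(0)}$.
\end{prop}
{\it Proof.} Choose $a\in J$ and a unit $P$ with trivial isotropy such that $a(P)=1$. Choose a linear combination $b$ of functions $1_B$ with $\|a-b\|<1/2$. Let $C$ run through the compact open neighbourhoods of $P$ in $G^{(0)}$. If $P\in B$, then $CBC=C$ as soon as $C\subset B$. If $P\notin B$, the compact sets $CBC$ have empty intersection, so they are empty for small $C$. Thus $1_Cb1_C=b(P)1_C$ for small $C$, and
$$\|1_Ca1_C-1_C\|\leq\|a-b\|+|b(P)-a(P)|<1.$$
So $1_Ca1_C\in J$ is invertible in $1_C\Cred(G)1_C$, which gives $1_C\in J$. \hfill\qedsymbol

\medskip

As in \cite{Len}, we say that $\Gamma$ satisfies (LC) if it has a zero, satisfies (L), and $\Omega$ is closed in $\Gu^{(0)}$. Then $\Gm$ is Hausdorff and ample. For $I\in\mathcal I(\Gamma)$, the set $\Gamma_I=\{x:r(x)\in I\}$ is an inverse subsemigroup and an order ideal of $\Gamma$. Hence $\OO(\Gamma_I)=\bigcup_{x\in\Gamma_I}U_x$, with the same operations and the same charts. If $X\prec x$ and $r(X)\prec p\in I$, then $X\prec px\in\Gamma_I$. So $G_m(\Gamma_I)$ is the reduction of $\Gm$ to $V(I)$, and $\Cred(G_m(\Gamma_I))=A_{V(I)}$.

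\begin{theorem}\label{three}
Suppose that (LC) holds and that $\Gm$ is essentially principal.\\
(a) The map $I\mapsto\Cred(G_m(\Gamma_I))$ is an order embedding of $\mathcal I(\Gamma)$ into the ideals of $\Cred(\Gm)$. It is a lattice isomorphism if and only if $\Gm$ is inner exact.\\
(b) The algebra $\Cred(\Gm)$ is simple if and only if (M) holds.
\end{theorem}
{\it Proof.} (a) By Lemma \ref{lattice} we may consider $W\mapsto A_W$ instead. For compact open $C\subset\Omega$, the conditions $C\subset W$, $1_C\in A_W$ and $\rho_W(1_C)=0$ are equivalent. So the map is an order embedding, and $\ker\rho_W$ can lie in its image only if it equals $A_W$.

Conversely, assume inner exactness and let $J$ be an ideal. Let $W$ be the union of all compact open $C\subset\Omega$ with $1_C\in J$. By compactness, $1_C\in J$ for every compact open $C\subset W$. If $B$ is a compact open $\Gm$-set with $s(B)\subset W$, then $1_B=1_B1_{s(B)}$ and $1_{r(B)}=1_B1_{B^{-1}}$ lie in $J$. So $W$ is invariant and $\ker\rho_W=A_W\subset J$. If $\rho_W(J)\neq0$, then by Proposition \ref{compress} it contains $\rho_W(1_C)$ for some compact open $C\subset\Omega$ not contained in $W$. This gives $1_C\in J$, a contradiction. Hence $J=A_W$.

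(b) The equality $\ker\rho_W=A_W$ is trivial for $W=\emptyset$ and $W=\Omega$. So (M) implies inner exactness, and (b) follows from (a) and Lemma \ref{lattice}. \hfill\qedsymbol

\medskip

Inner exactness cannot be omitted, as it is in \cite{Len}. To see this we use a groupoid of Alekseev and Finn-Sell \cite{AF} and the spectral argument of Higson, Lafforgue and Skandalis \cite{HLS}.

\begin{prop}
There is a countable $\Gamma$ satisfying (LC) for which $\Gm$ is principal and the map in Theorem \ref{three}(a) is not onto.
\end{prop}
{\it Proof.} Let $F$ be the free group on $u,v$. Choose normal subgroups $F=N_0\supset N_1\supset\cdots$ of finite index with trivial intersection. The cosets in $\bigsqcup_nF/N_n$ form a locally finite rooted tree under inclusion. Let $T$ be the compact space of its vertices and ends, in which the vertices are isolated. The group $F$ acts on $T$. An element outside $N_n$ fixes no end and no vertex of level at least $n$. So each $g\neq1$ fixes only finitely many points, all of them isolated.

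Let $\Gamma$ be the countable inverse semigroup of partial maps $g|_C$, with $g\in F$ and $C\subset T$ compact open. Two such maps agree on a compact open set, so (L) holds. The idempotents form the Boolean algebra of compact open subsets of $T$. Hence $\Omega=T$, which is compact and therefore closed in the Hausdorff space $\Gu^{(0)}$. By Theorem \ref{two}, $\Gm$ is the groupoid of germs of the action. It is principal, since the germ of any $g$ at a fixed point is trivial. Thus $\lambda_t(1_{V_g})$ is translation by $g$ on $\ell^2(Ft)$.

Let $h$ be the average of the $1_{V_g}$ over $g\in\{u^{\pm1},v^{\pm1}\}$, and let $c$ be the positive part of $h-\sqrt3/2$. The corresponding averaging operator on $\ell^2(F)$ has norm $\sqrt3/2$ by Kesten's theorem \cite{Kes}. Ends have free orbits, so $c$ belongs to the ideal $J=\bigcap_{t\ \mathrm{an\ end}}\ker\lambda_t$. If $t$ is a vertex, then $\lambda_t(h)$ fixes the constant functions on the finite orbit $Ft$, so $\|\lambda_t(c)\|=1-\sqrt3/2$.

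Suppose that $J=A_W$. As $\lambda_t(1_C)\neq0$ for $t\in C$, the set $W$ contains no end. Every compact subset of $W$ then meets only finitely many levels. Hence, for each $a\in A_W$, the norm $\|\lambda_t(a)\|$ tends to zero as the level of the vertex $t$ tends to infinity. This fails for $a=c$. \hfill\qedsymbol

\end{document}
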